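\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\rr}{\mathfrak r}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\Pig}{\Pi_{\ge2}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A short proof of cutoff for Potts Glauber dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Sly and Yang. At sufficiently high temperature, the heat-bath Glauber dynamics for the ferromagnetic $q$-state Potts model on $\Lambda_n=(\Z/n\Z)^d$ has cutoff with an $O(1)$ window at
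\[
t_\star=\frac1{2\rr}\log|\Lambda_n|,
\]
where $\rr\in(0,1)$ is the exponential decay rate of the one-site magnetization.

The original proof refines information percolation. Ours is analytic. The logarithm of the density of the chain solves the linear heat equation up to a quadratic error. A crude bound on that error already forces the relative entropy to decay at twice the spectral gap. The slowest eigenfunction is a small perturbation of the number of sites of one color, and this gives both the matching lower bound and the value of $\rr$. The same argument shows that a monochromatic start uniquely maximizes the expected number of sites of its color.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{High-temperature cutoff for Potts Glauber dynamics}
A sequence of Markov chains has cutoff if its distance from equilibrium falls from nearly $1$ to nearly $0$ in a time much shorter than the mixing time. For the high-temperature Ising model on the torus, Lubetzky and Sly \cite{LS16} located this fall to within a bounded window, using information percolation and monotonicity. Potts dynamics with $q\ge3$ colors is not monotone, and the corresponding result was obtained only recently, by Sly and Yang \cite{SY}. The purpose of this paper is to prove their theorem by a much shorter argument.

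\subsection{Main results}
Let $d\ge2$ and $q\ge3$ be fixed. We write $(\sigma_t)_{t\ge0}$ for the heat-bath dynamics of the $q$-state Potts model on $\Lambda_n=(\Z/n\Z)^d$ at inverse temperature $\beta>0$, in which every site has a rate-one clock. Its worst-case total-variation distance from equilibrium is $d_{\Lambda_n}(t)$. The first result is \cite[Theorem~1.1]{SY}.

\begin{thm}[Cutoff]\label{thm:main}
There are $\beta_0>0$ and $C<\infty$, depending only on $d$ and $q$, such that the following holds. For each $\beta\in(0,\beta_0)$ there is $\rr=\rr(d,q,\beta)\in(0,1)$ such that, with $t_\star:=\frac1{2\rr}\log|\Lambda_n|$ and for every $s\ge0$,
\[
\limsup_{n\to\infty}d_{\Lambda_n}(t_\star+s)\le Ce^{-\rr s},
\qquad
\liminf_{n\to\infty}d_{\Lambda_n}(t_\star-s)\ge1-Ce^{-2\rr s}.
\]
In particular, the dynamics has cutoff at $t_\star$ with an $O(1)$ window.
\end{thm}

The second result identifies $\rr$, as in \cite{SY}, with the decay rate of the magnetization. For a color $c\in[q]$, let $\cc$ be the configuration with color $c$ at every site. For the dynamics on $\Z^d$, with origin $o$, put $\mm_t(\sigma_0,c):=\mathbb P_{\sigma_0}(\sigma_t(o)=c)-1/q$.

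\begin{thm}[Decay rate]\label{thm:rate}
The constant $\rr$ of Theorem~\ref{thm:main} is the limit of the spectral gaps on $\Lambda_n$, and $\rr=1-2d\beta/q+O_{d,q}(\beta^2)$. For all $t\ge0$,
\[
\tfrac18e^{-\rr t}\le\mm_t(\cc,c)\le4e^{-\rr t},
\qquad
\sup_{\sigma_0}|\mm_t(\sigma_0,c)|\le C(1+t)^{d/2}e^{-\rr t}.
\]
Thus both the monochromatic and the worst-case magnetization have exponential decay rate exactly $\rr$.
\end{thm}

As a by-product we recover \cite[Theorem~1.2]{SY}.

\begin{thm}[Monochromatic extremality]\label{thm:ext}
Let $\beta\in(0,\beta_0)$, $n\ge3$ and $t\ge0$. As a function of $\sigma_0\in[q]^{\Lambda_n}$, the expected number of sites of color $c$ at time $t$ has its unique maximum at $\sigma_0=\cc$.
\end{thm}

Sly and Yang also prove an asymptotic one-site extremality theorem on $\Z^d$, and one of their intermediate estimates bounds the worst-case magnetization without the factor $(1+t)^{d/2}$. We neither use nor reprove those two statements.

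\subsection{Background and related work}
Lubetzky and Sly proved cutoff for the Ising model on the torus, and described its location through a limit of finite-volume spectral gaps \cite{LS13}. They extended cutoff to other spin systems, including the high-temperature Potts model, with an $O(\log\log n)$ window \cite{LS14}. Information percolation then gave the $O(1)$ window for the Ising model \cite{LS16}. The curvature approach of Salez \cite{Sal} has led to a short and general proof of bounded windows, due to Pedrotti and Salez \cite{PS}, but it does not locate the window.

The proof in \cite{SY} is the only earlier proof of Theorem~\ref{thm:main} that we know. It sorts the clusters of backward update histories into five types and cuts one-site histories into regeneration blocks. It then proves a local limit expansion for signed convolution powers, and overlap estimates for two of the cluster types. None of these steps is needed here. The outside results we use are the spectral theorem for a finite reversible chain and the inequalities of Gr\"onwall, Pinsker and Chebyshev.

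Several of our ingredients are adapted from older work. Treating a nearly independent spin dynamics perturbatively, in a space of absolutely summable Fourier series, goes back to Holley and Stroock \cite{HS,Str}. Weighted $\ell^1$ bounds on the Fourier coefficients of a logarithm are the basis of the method of Kirkwood and Thomas \cite{KT}, in the form given by Datta and Kennedy \cite{DK}. Brydges and Kennedy \cite{BK} controlled a cluster expansion through a Hamilton--Jacobi equation. For two-valued spins, a statement close to Proposition~\ref{prop:log} is known from space--time cluster expansions; see \cite{MN} and \cite[Theorem~6.3]{EFHR}. Minlos \cite{Min} constructed the one-particle part of the spectrum of high-temperature Ising dynamics, and Section~\ref{subsec:degree-one} is an elementary finite-volume relative of that construction. The lower bound on the mixing time is Wilson's method \cite{Wil}. We prove everything we need from these sources. What is new, to our knowledge, is the passage from a crude bound on the log-density to a sharp bound on the mixing time, together with the use of an invariant cone in place of monotonicity.

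\subsection{Proof idea}
Let $L$ be the generator, $\lambda\le1$ its spectral gap, and $N=|\Lambda_n|$. The density $h_t$ of the chain starts out exponentially large in $N$, so applying the spectral gap to it gives a poor bound. We apply the spectral gap to $u_t=\log h_t$ instead, whose fluctuations at time $1$ are only of order $\sqrt N$. The price is a nonlinear term:
\[
\partial_tu_t=Lu_t+Q_t,
\]
where $Q_t$ is quadratic in the discrete gradient of $u_t$. Comparison with independent spins shows that this gradient is $O(e^{-3t/4})$. That rate is not sharp, but it makes $Q_t$ decay at rate $3/2>\lambda$. Duhamel's formula therefore gives $u_t$ the sharp decay $\sqrt Ne^{-\lambda t}$, and the same bound follows for $d_{\Lambda_n}(t)$.

It remains to understand $\lambda$. At $\beta=0$ the slowest eigenfunctions are the sums of one-site functions. For small $\beta>0$, the eigenvalue problem reduces to a convolution operator on that space. Its leading term is a positive nearest-neighbor kernel, so the slowest mode is translation invariant. The resulting eigenfunction is close to the centered number of sites of color $c$, and serves as the test function for the lower bound. An invariant cone then shows that the magnetization is comparable to $e^{-\lambda t}$. Since the magnetization is a local quantity, $\lambda$ converges as $n\to\infty$, with error $O(1/n)$.

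\subsection{Organization of the paper}
Section~\ref{sec:prelim} sets up the model and the norm used throughout. Section~\ref{sec:log} bounds the log-density and the term $Q_t$. Section~\ref{sec:gap}, which is independent of Section~\ref{sec:log}, treats the spectral gap and the magnetization. Theorems~\ref{thm:main} and~\ref{thm:rate} are proved in Section~\ref{sec:cutoff}, and Theorem~\ref{thm:ext} in Section~\ref{sec:ext}.

\section{Model, Dynamics, and Fourier Norm}\label{sec:prelim}

\subsection{Potts model on the discrete torus}
Let $n\ge3$, $\Lambda=\Lambda_n$ and $N=|\Lambda|$. We write $x\sim y$ for neighbors, and $|x|=\dist(o,x)$ for the graph distance from the origin. The Gibbs measure on $\Omega=[q]^\Lambda$ is
\[
\mu(\sigma)\propto\exp\Big(\beta\sum_{\{x,y\}:\,x\sim y}\one\{\sigma(x)=\sigma(y)\}\Big).
\]
We always assume $0<\beta<\beta_0$, and we decrease $\beta_0=\beta_0(d,q)$ finitely many times. The letter $C$ and the constants in $O(\cdot)$ depend only on $d$ and $q$.

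\subsection{Glauber dynamics}
Let $\sigma^{x,a}$ be $\sigma$ with the site $x$ given color $a$. Put $T_{x,a}f(\sigma)=f(\sigma^{x,a})$ and $\nabla_{x,a}f=T_{x,a}f-f$. The generator of the dynamics is
\[
Lf=\sum_{x,a}\pi_{x,a}\nabla_{x,a}f,
\qquad
\pi_{x,a}(\sigma)=\frac{\exp(\beta\sum_{y\sim x}\one\{\sigma(y)=a\})}{\sum_b\exp(\beta\sum_{y\sim x}\one\{\sigma(y)=b\})}.
\]
The semigroup $P_t=e^{tL}$ is irreducible and reversible for $\mu$. We set
\[
d_\Lambda(t)=\max_{\eta\in\Omega}\|P_t(\eta,\cdot)-\mu\|_{\TV},
\qquad
\mm^{(n)}_t(\sigma_0,c)=\mathbb P_{\sigma_0}(\sigma_t(o)=c)-\frac1q.
\]
The Dirichlet form of a real function $f$ is
\[
\cE(f)=-\mu(fLf)=\frac12\sum_{x,a}\mu\big(\pi_{x,a}(\nabla_{x,a}f)^2\big),
\]
and $\cE^{1/2}$ is a seminorm. The spectral gap $\lambda=\lambda_n$ is the least positive eigenvalue of $-L$. By the spectral theorem,
\begin{equation}\label{eq:gap}
\lambda\Var_\mu(f)\le\cE(f),
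\qquad
\cE(P_tf)\le e^{-2\lambda t}\cE(f).
\end{equation}

\subsection{A weighted Fourier norm}
Every $f:\Omega\to\mathbb C$ has a unique expansion
\[
f=\sum_{k\in(\Z/q\Z)^\Lambda}\hat f(k)\chi_k,
\qquad
\chi_k(\sigma)=\exp\Big(\frac{2\pi i}q\sum_xk_x\sigma(x)\Big).
\]
The \emph{degree} $|k|$ is the number of sites $x$ with $k_x\ne0$. Let $\Pi_1$ and $\Pig$ be the projections onto the terms of degree $1$ and of degree at least $2$. Define
\[
\|f\|:=\sum_k2^{|k|}|\hat f(k)|,
\qquad
D_x:=-\frac1q\sum_a\nabla_{x,a},
\qquad
D:=\sum_xD_x.
\]
Then $\|f\|_\infty\le\|f\|$, and $D_x$ is the projection onto the terms with $k_x\ne0$. Hence $D\chi_k=|k|\chi_k$ and $\|Df\|=\sum_x\|D_xf\|$. The indicator $\one\{\sigma(x)=a\}$ has norm at most $2$. Its centered version
\[
e_{x,a}:=\one\{\sigma(x)=a\}-1/q
\]
has norm $2(q-1)/q\in[1,2]$.

\begin{lem}[Rules for the norm]\label{lem:rules}\leavevmode
\begin{enumerate}
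\item[(a)] $\|fg\|\le\|f\|\|g\|$ and $\|D_y(fg)\|\le\|D_yf\|\|g\|+\|f\|\|D_yg\|$. Consequently, if $F$ is entire with nonnegative Taylor coefficients, then $\|F(f)\|\le F(\|f\|)$ and $\|D_yF(f)\|\le F'(\|f\|)\|D_yf\|$.
\item[(b)] $\|T_{x,a}D_xf\|\le\frac12\|D_xf\|$, $\ \|\nabla_{x,a}f\|\le2\|D_xf\|$, and $\|D_y\nabla_{x,a}f\|\le2\|D_xD_yf\|$.
\item[(c)] $\sum_x\max_a\|\nabla_{x,a}f\|_\infty\le\|f\|$.
\item[(d)] If $\rho\,\partial_tf_t=-Df_t+g_t$ with $\rho=\rho(t)>0$, then both one-sided derivatives of $\|f_t\|$ satisfy
\[
\rho\,\frac d{dt}\|f_t\|\le-\|Df_t\|+\|g_t\|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (a), note that $\chi_k\chi_l=\chi_{k+l}$, that $|k+l|\le|k|+|l|$, and that $(k+l)_y\ne0$ forces $k_y\ne0$ or $l_y\ne0$.

For (b), if $k_x\ne0$ then $T_{x,a}\chi_k$ is a root of unity times a character of degree $|k|-1$. This gives the first bound. The second follows because $\nabla_{x,a}=T_{x,a}D_x-D_x$. The third follows from the second, since $D_y$ commutes with $\nabla_{x,a}$ when $y\ne x$, and $D_x$ is a projection of norm one.

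For (c), the left side is at most $\sum_k2|k||\hat f(k)|$, and $2j\le2^j$ for all integers $j\ge0$.

For (d), each coefficient satisfies $\rho\,\partial_t\hat f_t(k)=-|k|\hat f_t(k)+\hat g_t(k)$. Thus $\rho\frac d{dt}|\hat f_t(k)|\le-|k||\hat f_t(k)|+|\hat g_t(k)|$. This includes the zeros of $\hat f_t(k)$, where the left side is $\pm|\hat g_t(k)|$. Multiply by $2^{|k|}$ and sum.
\end{proof}

The rate $\pi_{x,a}$ depends on only $2d$ spins and is smooth in $\beta$. Taylor's theorem gives
\begin{equation}\label{eq:rates}
\Big\|\pi_{x,a}-\frac1q-\frac\beta q\sum_{y\sim x}e_{y,a}\Big\|\le C\beta^2,
\qquad\text{so}\qquad
\Big\|\pi_{x,a}-\frac1q\Big\|\le C\beta.
\end{equation}
By Lemma~\ref{lem:rules}(b) we may therefore write
\begin{equation}\label{eq:V}
L=-D+V,
\qquad
V:=\sum_{x,a}\Big(\pi_{x,a}-\frac1q\Big)\nabla_{x,a},
\qquad
\|Vf\|\le\varepsilon\|Df\|,
\end{equation}
with $\varepsilon=C\beta$. We take $\beta_0$ small enough that $\varepsilon\le1/16$.

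\begin{lem}[Crude contraction]\label{lem:crude}
For all $f$, $\eta$ and $t\ge0$, we have $|P_tf(\eta)-\mu(f)|\le e^{-3t/4}\|f\|$. Moreover $3/4\le\lambda\le1$.
\end{lem}

\begin{proof}
Let $f_t=(\Pi_1+\Pig)P_tf$, which differs from $P_tf$ by a constant. By \eqref{eq:V} and Lemma~\ref{lem:rules}(d),
\[
\frac d{dt}\|f_t\|\le-(1-\varepsilon)\|Df_t\|\le-\frac34\|f_t\|.
\]
By Lemma~\ref{lem:rules}(c), any two values of $P_tf$ differ by at most $\|f_t\|\le e^{-3t/4}\|f\|$. Since $\mu(P_tf)=\mu(f)$, the first claim follows. Applied to an eigenfunction, it gives $\lambda\ge3/4$. If $f$ is a nonconstant function of $\sigma(o)$ alone, then $\cE(f)$ is the mean conditional variance of $f$ given the other spins. This is at most $\Var_\mu(f)$, so $\lambda\le1$.
\end{proof}

\section{The logarithm of the density}\label{sec:log}

Throughout this section we fix an initial state $\eta\in\Omega$. For $t>0$, let
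\[
h_t(\sigma):=\frac{P_t(\eta,\sigma)}{\mu(\sigma)}=\frac{P_t(\sigma,\eta)}{\mu(\eta)}>0,
\qquad
u_t:=\log h_t.
\]
Put $\psi(z)=e^z-1-z$. Dividing $\partial_th_t=Lh_t$ by $h_t$ gives
\begin{equation}\label{eq:HJ}
\partial_tu_t=Lu_t+Q_t,
\qquad
Q_t:=\sum_{x,a}\pi_{x,a}\,\psi(\nabla_{x,a}u_t).
\end{equation}
We first bound the dependence of $u_t$ on a single spin, and then deduce that $Q_t$ is small.

\subsection{Comparison with independent spins}

\begin{prop}[Local decay]\label{prop:log}
For all $t\ge1$ and $x\in\Lambda$, we have $\|D_xu_t\|\le Ce^{-3t/4}$.
\end{prop}

\begin{proof}
The function $u_t$ is singular at $t=0$. We remove the singularity by factoring out the density for $\beta=0$. Write
\[
\rho=1-e^{-t},
\qquad
I_x=\one\{\sigma(x)=\eta(x)\},
\qquad
p_{x,t}=\rho+qe^{-t}I_x,
\qquad
p_t=\prod_xp_{x,t}.
\]
Fix $\tau\in(0,1)$, and define $w=w_t$ for $t\ge\tau$ by
\begin{equation}\label{eq:w}
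P_{t-\tau}\,p_\tau=p_t\,e^{w_t}.
\end{equation}
Thus $w_\tau=0$. We will show that $W(t):=\max_x\|D_xw_t\|\le Ce^{-3t/4}$, uniformly in $\tau$. This is enough. Indeed, as $\tau\downarrow0$ the left side of \eqref{eq:w} tends to $q^N\mu(\eta)h_t$, and for $t\ge1$ we have $\|D_x\log p_t\|\le2\log(1+qe^{-t}/\rho)\le Ce^{-t}$.

\smallskip
\noindent\textbf{Step 1: the equation for $w$.}
Define the numbers
\[
\nu_{x,a}=\frac\rho q+e^{-t}\one\{a=\eta(x)\},
\qquad
\theta=\frac{qe^{-t}}{\rho+qe^{-t}}.
\]
Then $\sum_a\nu_{x,a}=1$, $\ T_{x,a}p_{x,t}=q\nu_{x,a}$, $\ \partial_tp_{x,t}=1-p_{x,t}$ and $\rho/p_{x,t}=1-\theta I_x$. So the equation $\partial_t(p_te^w)=L(p_te^w)$ reads
\[
\rho\,\partial_tw=\sum_x(1-\theta I_x)\Big(\sum_a\nu_{x,a}\,q\pi_{x,a}\,e^{\nabla_{x,a}w}-1\Big).
\]
We expand each summand by the identity $me^z=z+m+(m-1)(e^z-1)+\psi(z)$, with $m=q\pi_{x,a}$ and $z=\nabla_{x,a}w$. Abbreviate $T_x=T_{x,\eta(x)}$, and note that
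\[
\sum_a\nu_{x,a}\nabla_{x,a}w=-D_xw+e^{-t}T_xD_xw,
\qquad
I_xD_xw=I_xT_xD_xw.
\]
The result is
\begin{equation}\label{eq:weq}
\rho\,\partial_tw=-Dw+\sum_x(A_x+G_x+E_x),
\end{equation}
where
\begin{align*}
A_x&=(e^{-t}+\rho\theta I_x)\,T_xD_xw,\\
G_x&=e^{-t}(1-\theta I_x)(q\pi_{x,\eta(x)}-1),\\
E_x&=(1-\theta I_x)\sum_a\nu_{x,a}\Big[(q\pi_{x,a}-1)(e^{\nabla_{x,a}w}-1)+\psi(\nabla_{x,a}w)\Big].
\end{align*}

\smallskip
\noindent\textbf{Step 2: a differential inequality.}
Put
\[
\gamma(t):=1-\tfrac12e^{-t}-\rho\theta=\tfrac12e^{-t}+\rho(1-\theta).
\]
This function is continuous and positive on $[0,\infty)$, and $0\le1-\gamma(t)\le(q+1)e^{-t}$. Hence $\gamma_0:=\inf\gamma$ is positive and depends only on $q$.

Consider a time at which $W\le1$, and choose $y$ with $\|D_yw\|=W$. For every $x$,
\begin{align*}
\|D_yA_x\|&\le(1-\gamma)\|D_xD_yw\|,\\
\|D_yG_x\|&\le C\beta e^{-t}\,\one\{\dist(x,y)\le1\},\\
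\|D_yE_x\|&\le C(\beta+W)\big(\|D_xD_yw\|+W\one\{\dist(x,y)\le1\}\big).
\end{align*}
For the first line, use $\|e^{-t}+\rho\theta I_x\|\le2(1-\gamma)$ and the factor $\frac12$ in Lemma~\ref{lem:rules}(b). Here $D_y$ is moved onto $w$ if $y\ne x$, and is discarded if $y=x$. The second line follows from \eqref{eq:rates}. For the third, Lemma~\ref{lem:rules}(a),(b) give, with $z=\nabla_{x,a}w$,
\begin{align*}
\|e^z-1\|&\le CW, & \|D_y(e^z-1)\|&\le C\|D_xD_yw\|,\\
\|\psi(z)\|&\le CW^2, & \|D_y\psi(z)\|&\le CW\|D_xD_yw\|.
\end{align*}
Now apply the product rule and \eqref{eq:rates}, noting that $D_y$ annihilates $I_x$ and $\pi_{x,a}$ when $\dist(x,y)>1$.

Let $S=\|DD_yw\|=\sum_x\|D_xD_yw\|$, so that $S\ge W$. Apply $D_y$ to \eqref{eq:weq}, sum the three bounds over $x$, and use Lemma~\ref{lem:rules}(d). For some $C_1=C_1(d,q)\ge1$, we get
\begin{equation}\label{eq:diffineq}
\rho\,\frac d{dt}\|D_yw\|\le-\big(\gamma-C_1(\beta+W)\big)S+C_1\beta e^{-t}.
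\end{equation}

\smallskip
\noindent\textbf{Step 3: a barrier.}
Let $\delta=\gamma_0/(8C_1)$, and decrease $\beta_0$ so that $C_1\beta_0(1+1/\delta)\le\gamma_0/8$. Define
\[
B(t):=\delta\exp\Big(-\frac34\int_0^t\gamma(r)\,dr\Big).
\]
The bounds on $\gamma$ give $\delta e^{-t}\le B(t)\le\min(\delta,Ce^{-3t/4})$. We claim that $W<B$ on $[\tau,\infty)$, which will finish the proof.

If not, let $t>\tau$ be the first time at which $W=B$, and choose $y$ with $\|D_yw_t\|=B(t)$. The left derivative of $\|D_yw\|$ at $t$ is then at least $B'(t)$. On the other hand, the coefficient of $S$ in \eqref{eq:diffineq} is negative and $S\ge B$. Hence
\[
\rho\,\frac d{dt}\|D_yw\|
\le-\Big(\gamma-C_1\beta-C_1\delta-\frac{C_1\beta}\delta\Big)B
<-\frac34\gamma B=B'\le\rho B',
\]
where the last step uses $B'<0$ and $\rho\le1$. This is a contradiction.
\end{proof}

\subsection{The quadratic term}

\begin{lem}\label{lem:Q}
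For all $t\ge1$,
\[
\|Q_t\|\le CNe^{-3t/2},
\qquad
\mu(Q_t)\le C\cE(u_t),
\qquad
\cE(Q_t)^{1/2}\le C\sqrt N\,e^{-3t/2}.
\]
\end{lem}

\begin{proof}
Write $z_{x,a}=\nabla_{x,a}u_t$. By Proposition~\ref{prop:log}, $\|z_{x,a}\|\le Ce^{-3t/4}$. On the bounded interval in question, $\psi(z)\le Cz^2$ and $|\psi'(z)|\le C|z|$. So each summand $\pi_{x,a}\psi(z_{x,a})$ of $Q_t$ has norm at most $Ce^{-3t/2}$, and is pointwise at most $C\pi_{x,a}z_{x,a}^2$. This gives the first two bounds.

For the third, it suffices to show that $|\nabla_{y,b}Q_t|\le Ce^{-3t/2}$ for all $y$ and $b$. The boundedly many summands with $\dist(x,y)\le1$ contribute at most $Ce^{-3t/2}$. For the others, $\pi_{x,a}$ does not depend on $\sigma(y)$, and $\nabla_{y,b}z_{x,a}=\nabla_{x,a}z_{y,b}$. By the mean value theorem and Lemma~\ref{lem:rules}(c), their total contribution is at most
\[
Ce^{-3t/4}\sum_x\max_a\|\nabla_{x,a}z_{y,b}\|_\infty\le Ce^{-3t/4}\|z_{y,b}\|\le Ce^{-3t/2}.\qedhere
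\]
\end{proof}

\section{Spectral gap and magnetization}\label{sec:gap}

In this section we find an eigenfunction for $\lambda$, compare it with the magnetization, and let $n\to\infty$. Fix a color $c$ and put
\[
M:=\sum_xe_{x,c},
\qquad\text{so that}\qquad
N\le\|M\|\le2N,\quad N/2\le M(\cc)\le N,\quad\mu(M)=0.
\]
Let $\cH_1$ be the range of $\Pi_1$. It is spanned by the functions $e_{x,a}$.

The operators $D$ and $V$ preserve real functions. They commute with translations, with the reflection $x\mapsto-x$, and with permutations of the colors. The same is then true of real functions of $D$, such as $\Pi_1$ and $\Pig$.

An element of $\cH_1$ is uniquely a sum of one-site functions, each with average zero over $[q]$. If it is invariant under the color permutations that fix $c$, then so is each summand. It is therefore a linear combination of the functions $e_{x,c}$, $x\in\Lambda$.

Let $\cS$ be the space of real functions that are invariant under translations and under the color permutations that fix $c$. For $f\in\cS$, the last remark gives $\Pi_1f=\alpha(f)M$ for a real number $\alpha(f)$.

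\subsection{Reduction to degree one}\label{subsec:degree-one}
We eliminate the terms of degree at least $2$ from the eigenvalue equation by taking a Schur complement. For $z\in[0,1]$, let $R_z\chi_k=\chi_k/(|k|-z)$ if $|k|\ge2$, and $R_z\chi_k=0$ otherwise. Then $\|R_zf\|\le\|f\|$ and $\|DR_zf\|\le2\|f\|$, so $\|VR_zf\|\le2\varepsilon\|f\|$. We may therefore define
\[
U_z:=\sum_{j\ge0}(VR_z)^jV,
\qquad
K_z:=\Pi_1U_z\big|_{\cH_1}.
\]
Both are continuous in $z$.

\begin{lem}\label{lem:schur}
A number $z\in(0,1]$ is an eigenvalue of $-L$ if and only if $K_zg=(1-z)g$ for some nonzero $g\in\cH_1$. For such $g$, the function $g+R_zU_zg$ is an eigenfunction, up to an additive constant.
\end{lem}

\begin{proof}
Given $f$, let $g=\Pi_1f$ and $r=\Pig f$. By \eqref{eq:V}, the function $(L+z)f$ is constant if and only if
\[
(1-z)g=\Pi_1Vf
\qquad\text{and}\qquad
r=R_zVf.
\]
The second equation implies $Vf=Vg+VR_zVf$, that is, $Vf=U_zg$. Conversely, $r=R_zU_zg$ also implies $Vf=U_zg$. So the two equations are equivalent to $K_zg=(1-z)g$ and $r=R_zU_zg$. If they hold, $f$ is nonconstant exactly when $g\ne0$. Since $z>0$, adding a suitable constant to $f$ makes $(L+z)f=0$.
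\end{proof}

\begin{lem}\label{lem:kernel}
There is a real, even function $J_z$ on $\Lambda$ such that $K_ze_{y,a}=\sum_xJ_z(x-y)e_{x,a}$ for all $y$ and $a$. Uniformly in $z\in[0,1]$,
\begin{equation}\label{eq:J}
\sum_x(1+|x|^2)\Big|J_z(x)-\frac\beta q\one\{x\sim o\}\Big|\le C\beta^2.
\end{equation}
\end{lem}

\begin{proof}
By the symmetries above, $\Pi_1(VR_z)^jVe_{y,a}=\sum_xJ_{z,j}(x-y)e_{x,a}$, where $J_{z,j}$ is real, even and independent of $a$. Taking norms gives $\sum_x|J_{z,j}(x)|\le\varepsilon(2\varepsilon)^j$.

Applying $R_z$ or $\Pi_1$ does not enlarge the set of spins on which a function depends, and applying $V$ adds only neighbors of that set. So $J_{z,j}$ vanishes for $|x|>j+1$. The terms $j\ge1$ of $J_z=\sum_jJ_{z,j}$ therefore contribute at most
\[
\sum_{j\ge1}\big(1+(j+1)^2\big)\varepsilon(2\varepsilon)^j\le C\beta^2
\]
to \eqref{eq:J}. For $j=0$, use $Ve_{o,a}=\pi_{o,a}-1/q$ and \eqref{eq:rates}.
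\end{proof}

\begin{prop}[The slowest eigenfunction]\label{prop:eigen}
We have $\lambda=1-2d\beta/q+O(\beta^2)$, and there is $\varphi\in\cS$ with
\[
L\varphi=-\lambda\varphi,
\qquad
\Pi_1\varphi=M,
\qquad
\|\Pig\varphi\|\le N/4.
\]
\end{prop}

\begin{proof}
The functions $\sum_y\exp(i\xi\cdot y)\,e_{y,a}$, with $\xi\in\frac{2\pi}n\Z^d$ and $a\in[q]$, span $\cH_1$. By Lemma~\ref{lem:kernel}, they are eigenfunctions of $K_z$ with eigenvalues
\[
\hat J_z(\xi)=\sum_xJ_z(x)\cos(\xi\cdot x).
\]
Let $\omega=\max_j(1-\cos\xi_j)$. Since $|1-e^{i\xi\cdot x}|\le|x|\max_j|1-e^{i\xi_j}|$, we have $1-\cos(\xi\cdot x)\le|x|^2\omega$. For small $\beta_0$, the bound \eqref{eq:J} now gives
\[
\hat J_z(0)-\hat J_z(\xi)\ge\Big(\frac{2\beta}q-C\beta^2\Big)\omega\ge0,
\qquad
\hat J_z(0)=\frac{2d\beta}q+O(\beta^2)<1.
\]

Since $0<\lambda\le1$, Lemma~\ref{lem:schur} shows that $1-\lambda=\hat J_\lambda(\xi)\le\hat J_\lambda(0)$ for some $\xi$. The continuous function $z\mapsto z+\hat J_z(0)$ is thus less than $1$ at $z=0$ and at least $1$ at $z=\lambda$. So it equals $1$ at some $z\in(0,\lambda]$. By Lemma~\ref{lem:schur} this $z$ is an eigenvalue of $-L$, and the minimality of $\lambda$ forces $z=\lambda$.

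We conclude that $\lambda=1-\hat J_\lambda(0)$ and $K_\lambda M=(1-\lambda)M$. Let $\varphi$ be the eigenfunction that Lemma~\ref{lem:schur} provides for $g=M$. It lies in $\cS$ by symmetry, and
\[
\|\Pig\varphi\|=\|R_\lambda U_\lambda M\|\le2\varepsilon\|M\|\le N/4.\qedhere
\]
\end{proof}

\subsection{Magnetization bounds}
In a monotone system the semigroup preserves the cone of increasing functions. Our substitute is the cone
\[
\cC:=\{f\in\cS:\ \|\Pig f\|<N\alpha(f)\}.
\]
By translation invariance, Lemma~\ref{lem:rules}(c) gives
\begin{equation}\label{eq:lip}
|\nabla_{x,a}\Pig f|\le\|\Pig f\|/N
\qquad(f\in\cS,\ x\in\Lambda,\ a\in[q]).
\end{equation}

\begin{lem}[An invariant cone]\label{lem:cone}
Every $f\in\cC$ has its unique maximum at $\cc$. Moreover, $P_t\cC\subset\cC$ for all $t\ge0$.
\end{lem}

\begin{proof}
Let $f\in\cC$. Changing one spin from another color to $c$ raises $\Pi_1f$ by $\alpha(f)$. By \eqref{eq:lip}, it changes $\Pig f$ by less than $\alpha(f)$. So it strictly increases $f$, which proves the first claim.

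Next let $f_t=P_tf$, which lies in $\cS$, and put
\[
X=N\alpha(f_t),
\qquad
Y=\|\Pig f_t\|,
\qquad
Z=\|D\Pig f_t\|\ge2Y.
\]
The degree-one part of $\partial_tf_t=-Df_t+Vf_t$ is $(X'+X)M/N=\Pi_1Vf_t$. Since $\|M\|\ge N$, this gives $X'\ge-X-\|\Pi_1Vf_t\|$. Lemma~\ref{lem:rules}(d) gives $Y'\le-Z+\|\Pig Vf_t\|$. As long as $X>Y$, we have $\|Vf_t\|\le\varepsilon\|Df_t\|\le\varepsilon(2X+Z)$, and so
\[
(X-Y)'\ge-(1+2\varepsilon)X+(1-\varepsilon)Z\ge-\tfrac32(X-Y).
\]
By Gr\"onwall's inequality, $X-Y$ cannot reach zero in finite time.
\end{proof}

\begin{prop}[Monochromatic magnetization]\label{prop:mag}
We have $\varphi(\cc)\ge N/4$, and for all $t\ge0$,
\[
\tfrac18e^{-\lambda t}\le\mm^{(n)}_t(\cc,c)\le4e^{-\lambda t}.
\]
\end{prop}

\begin{proof}
The functions $2M-\varphi$ and $2\varphi-M$ lie in $\cC$ and have $\mu$-mean zero. By Lemma~\ref{lem:cone}, their images under $P_t$ are maximal at $\cc$, and hence nonnegative there. That is,
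\[
\tfrac12e^{-\lambda t}\varphi(\cc)\le P_tM(\cc)\le2e^{-\lambda t}\varphi(\cc).
\]
Taking $t=0$ gives $N/4\le\varphi(\cc)\le2N$. It remains to note that $P_tM(\cc)=N\mm^{(n)}_t(\cc,c)$.
\end{proof}

\subsection{The decay rate}
We use the standard bound on the speed at which disagreements spread. Let $3\le n\le n'\le\infty$, where $n'=\infty$ stands for $\Z^d$. Put $\ell=\lfloor(n-1)/2\rfloor\ge n/4$, and identify the sites within distance $\ell$ of $o$ in the two graphs. Suppose that $\sigma_0$ and $\sigma_0'$ agree on these sites. Then
\begin{equation}\label{eq:speed}
\big|\mm^{(n)}_t(\sigma_0,c)-\mm^{(n')}_t(\sigma_0',c)\big|\le e^{-n/4}\le e^{-t}
\qquad\text{for }0\le t\le\frac n{60d}.
\end{equation}
Indeed, run the two chains with the same clocks and update variables on these sites. A site $x$ with $|x|<\ell$ can acquire a disagreement only if its clock rings while a neighbor disagrees. So a disagreement at $o$ at time $t$ requires a walk of $\ell$ sites, ending at $o$, whose clocks ring in order during $[0,t]$. The expected number of such sequences of rings is at most $(2dt)^\ell/\ell!\le(2edt/\ell)^\ell\le e^{-\ell}$, because $\ell\ge15dt$.

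\begin{prop}[Convergence of the gap]\label{prop:limit}
The limit $\rr:=\lim_n\lambda_n$ exists, and $|\lambda_n-\rr|\le C/n$. Moreover, $\rr=1-2d\beta/q+O(\beta^2)$ and $\rr\in(0,1)$.
\end{prop}

\begin{proof}
Let $n\le n'<\infty$ and $t=n/(60d)$. By Proposition~\ref{prop:mag}, \eqref{eq:speed} and $\lambda_{n'}\le1$,
\[
\tfrac18e^{-\lambda_nt}\le4e^{-\lambda_{n'}t}+e^{-t}\le5e^{-\lambda_{n'}t}.
\]
The same holds with $\lambda_n$ and $\lambda_{n'}$ exchanged. Hence $|\lambda_n-\lambda_{n'}|\le(60d\log40)/n$, which proves the first claim. The second follows from Proposition~\ref{prop:eigen}, once $\beta_0$ is small enough.
\end{proof}

\section{Cutoff with a constant window}\label{sec:cutoff}

\subsection{Upper bound}

\begin{prop}\label{prop:upper}
For all $t\ge0$, we have $d_\Lambda(t)\le C\sqrt N\,e^{-\lambda t}$.
\end{prop}

\begin{proof}
Since $d_\Lambda\le1$ and $\lambda\le1$, we may assume $t\ge1$. Fix $\eta$ and use the notation of Section~\ref{sec:log}. Duhamel's formula for \eqref{eq:HJ} is
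\[
u_t=P_{t-1}u_1+\int_1^tP_{t-r}Q_r\,dr.
\]
Proposition~\ref{prop:log} gives $\cE(u_1)\le CN$. By \eqref{eq:gap}, Lemma~\ref{lem:Q} and $\lambda\le1$,
\begin{equation}\label{eq:duhamel}
\cE(u_t)^{1/2}\le C\sqrt N\Big(e^{-\lambda(t-1)}+\int_1^te^{-\lambda(t-r)}e^{-3r/2}\,dr\Big)\le C\sqrt N\,e^{-\lambda t}.
\end{equation}

Let $H(t)=\mu(h_tu_t)$ be the relative entropy of $P_t(\eta,\cdot)$ with respect to $\mu$. We have $\mu(h_t\partial_tu_t)=\partial_t\mu(h_t)=0$. Reversibility and \eqref{eq:HJ} therefore give
\[
-H'(t)=-\mu(u_tLh_t)=-\mu(h_tLu_t)=\mu(h_tQ_t)=P_tQ_t(\eta).
\]
By Lemma~\ref{lem:crude}, Lemma~\ref{lem:Q} and \eqref{eq:duhamel},
\[
P_tQ_t(\eta)\le\mu(Q_t)+e^{-3t/4}\|Q_t\|\le CNe^{-2\lambda t}+CNe^{-9t/4}\le CNe^{-2\lambda t}.
\]
Now integrate from $t$ to $\infty$. Since $H(t)\to0$ and $\lambda\ge3/4$, we get $H(t)\le CNe^{-2\lambda t}$. Pinsker's inequality $2\|P_t(\eta,\cdot)-\mu\|_{\TV}^2\le H(t)$ completes the proof.
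\end{proof}

\subsection{Lower bound}
Following Wilson \cite{Wil}, we use the eigenfunction as a test function.

\begin{prop}\label{prop:lower}
For all $t\ge0$, we have $\|P_t(\cc,\cdot)-\mu\|_{\TV}\ge1-Ce^{2\lambda t}/N$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:eigen} and \eqref{eq:lip}, $|\nabla_{x,a}\varphi|\le2$. Hence
\[
L(\varphi^2)+2\lambda\varphi^2=L(\varphi^2)-2\varphi L\varphi=\sum_{x,a}\pi_{x,a}(\nabla_{x,a}\varphi)^2\le4N.
\]
The variance $v(t)=P_t(\varphi^2)(\cc)-e^{-2\lambda t}\varphi(\cc)^2$ thus satisfies $v(0)=0$ and $v'\le-2\lambda v+4N$. So $v(t)\le2N/\lambda\le3N$. Letting $t\to\infty$ gives $\Var_\mu(\varphi)\le3N$ as well.

The mean of $\varphi$ is $0$ under $\mu$. Under $P_t(\cc,\cdot)$ it is $m:=e^{-\lambda t}\varphi(\cc)$, and $m\ge Ne^{-\lambda t}/4$ by Proposition~\ref{prop:mag}. Applying Chebyshev's inequality to the event $\{\varphi\ge m/2\}$ under both measures, we get
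\[
\|P_t(\cc,\cdot)-\mu\|_{\TV}\ge1-\frac{24N}{m^2}\ge1-\frac{384\,e^{2\lambda t}}N.\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\rr$ from Proposition~\ref{prop:limit} and fix $s\ge0$. Since $|\lambda_n-\rr|\le C/n$ and $t_\star=O(\log n)$, we have
\[
\sqrt N\,e^{-\lambda_n(t_\star\pm s)}\longrightarrow e^{\mp\rr s}
\qquad\text{as }n\to\infty.
\]
The two bounds now follow from Propositions~\ref{prop:upper} and~\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The first statement is Proposition~\ref{prop:limit}. By \eqref{eq:speed}, $\mm^{(n)}_t(\cc,c)\to\mm_t(\cc,c)$, so the bounds on $\mm_t(\cc,c)$ follow from Proposition~\ref{prop:mag}.

For a general initial state, take $n=\lceil60dt\rceil+3$. By color symmetry $\mu(\sigma(o)=c)=1/q$, so every one-site magnetization on $\Lambda_n$ is at most $d_{\Lambda_n}(t)$ in absolute value. By \eqref{eq:speed}, Proposition~\ref{prop:upper} and $|\lambda_n-\rr|\,t\le C$,
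\[
|\mm_t(\sigma_0,c)|\le d_{\Lambda_n}(t)+e^{-t}\le C(1+t)^{d/2}e^{-\rr t}.\qedhere
\]
\end{proof}

\section{Extremality of monochromatic initial states}\label{sec:ext}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Started from $\sigma_0$, the expected number of sites of color $c$ at time $t$ is $N/q+P_tM(\sigma_0)$. Since $M\in\cC$, Lemma~\ref{lem:cone} shows that $P_tM$ lies in $\cC$, and so has its unique maximum at $\cc$.
\end{proof}

\end{document}
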